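\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amsfonts,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\B{\mathbb{B}}
\def\cD{\overline{\mathbb{D}}}
\def\Fcal{\mathcal{F}}
\def\id{\mathrm{id}}
\def\dist{\mathrm{dist}}
\def\length{\mathrm{length}}

\begin{document}

\begin{center}
{\bf\LARGE Complete bounded embeddings of analytic\\[2mm] polyhedra in codimension one}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.6cm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
We prove that every analytic polyhedron in $\C^n$, for instance the polydisc, is biholomorphic to a complete bounded embedded complex hypersurface in $\C^{n+1}$. The embedding extends to a topological embedding of the closure and can be chosen uniformly close to the inclusion. A generic convex domain in $\C^n$ is also biholomorphic to such a hypersurface. For these domains, this solves Yang's problem with prescribed complex structure in the lowest possible codimension.

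\vspace*{0.1cm}
\noindent{\bf Keywords}\hspace*{0.1cm} complete embedding, complex hypersurface, analytic polyhedron, holomorphic automorphism.

\vspace*{0.1cm}
\noindent{\bf MSC (2020):}\hspace*{0.1cm} 32H02, 32C22, 32M17, 32E20}
\end{quote}

\section{Introduction}

In 1977 Yang \cite{Ya} asked whether a bounded complex submanifold of a complex Euclidean space can be complete. Jones \cite{Jo} found the first examples, which are discs. Embedded hypersurfaces are much harder to construct, because self-intersections in low codimension survive small perturbations. They were obtained by Alarc\'on and L\'opez \cite{AL} in $\C^2$ and by Globevnik \cite{Gl} in every dimension. Alarc\'on, Globevnik and L\'opez \cite{AGL} then found complete closed hypersurfaces in the unit ball $\B_{n+1}\subset\C^{n+1}$ which are biholomorphic to Runge domains in $\C^n$. For $n=1$ this gives a disc. For $n\ge2$ the domain is produced by the construction and cannot be chosen. We refer to \cite{A} for a survey.

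In the published results which prescribe the complex structure in dimension $n\ge 2$, the codimension is larger. Alarc\'on and Forstneri\v c \cite{AF}, following a suggestion of Forn\ae ss, embedded strictly pseudoconvex domains as complete bounded submanifolds of $\C^{6n+3}$. Drinovec Drnov\v sek \cite{DD} made the embedding proper into a ball of high dimension. A product of the discs from \cite{AGL} is a complete bounded polydisc in $\C^{2n}$. Whether codimension one can be reached was asked for the ball in \cite[Question 3]{AF} and \cite[Question 13.2]{Gl}; see \cite[Problem 2]{A}. As far as we know, no complex structure of dimension $n\ge2$ given in advance has been realized by a complete bounded embedded hypersurface. In this paper we realize all analytic polyhedra in $\C^n$ and most convex domains.

Let $X$ be a Stein manifold and let $f_1,\ldots,f_p$ be holomorphic functions on $X$ such that
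\[
\Pi=\{z\in X\colon |f_i(z)|\le1,\ i=1,\ldots,p\}
\]
is compact. We call $P=\{z\in X\colon |f_i(z)|<1,\ i=1,\ldots,p\}$ an {\em analytic polyhedron}. No regularity of the faces is assumed. An immersion of $P$ into a Riemannian manifold is {\em complete} if it maps every divergent path in $P$ to a path of infinite length. If the image is relatively compact, this does not depend on the metric. Our main result is the following.

\begin{theorem}\label{main}
Let $X$, $\Pi$ and $P$ be as above. The inclusion $\Pi\to X\times\C$, $z\mapsto(z,0)$, is a uniform limit of continuous injective maps $G\colon\Pi\to X\times \C$ whose restrictions to $P$ are complete holomorphic embeddings.
\end{theorem}

Take $X$ to be a pseudoconvex open set in $\C^n$. A convex polytope is an analytic polyhedron, defined by exponentials of affine functions, so we obtain the following.

\begin{corollary}\label{cor}
Every analytic polyhedron in $\C^n$, $n\ge 1$, admits a complete holomorphic embedding into $\C^{n+1}$ with bounded image. This holds in particular for the polydisc and for the interior of every convex polytope.
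\end{corollary}

The dimension $n+1$ is optimal, since a complete immersion into $\C^n$ would be a covering map. By Siu's theorem \cite{Si} the hypersurface is closed in some bounded pseudoconvex domain. For the polydisc of dimension $n\ge 2$ that domain cannot be a ball, since the polydisc has no proper holomorphic map to any ball \cite[Section 15.2]{Ru}.

The method also applies to domains without flat faces. A {\em convex body} is a compact convex set with nonempty interior. With the Hausdorff metric, the convex bodies in $\C^n$ form a Baire space.

\begin{theorem}\label{convex}
There is a residual set of convex bodies $B\subset\C^n$ each of which admits a continuous injective map $B\to\C^{n+1}$ whose restriction to the interior of $B$ is a complete holomorphic embedding.
\end{theorem}

By Klee's theorem \cite{Kl} we may take these bodies to have $\mathcal C^1$ boundary containing no line segment. By a result of Broder and Gaussier \cite{BG} on complete bounded immersions, their interiors carry complete K\"ahler metrics with holomorphic bisectional curvature at most $-1$. Such bodies occur arbitrarily close to the ball, but we do not know whether the ball is one of them. In particular, we do not settle the question of a complete proper embedding $\B_n\to\B_{n+1}$.

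The proof has two main ingredients. The first is an embedded disc in $\C^2$ which has large intrinsic radius and is uniformly close to the flat disc {\em as a parametrized map} (Lemma \ref{disc}). Approximation of this kind is known for immersions, and for embeddings in dimension at least three \cite{ADFL}. We use labyrinths, introduced in this context by Globevnik \cite{Gl}, and move a curve off them by an automorphism as in \cite{AGL}. The new point is to keep a set of walls fixed, which controls the Riemann map of the resulting disc.

The second ingredient lifts this disc through a defining function $f_i$, by the flow of a vector field. It replaces the composition of a complete disc with $f_i$ used in \cite{AF}, which needs new coordinates for every face. Our lift is a biholomorphism near $\Pi\times\{0\}$, so one additional coordinate serves all the faces, and no self-intersections appear.

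Finally, suppose that $X$ is a Stein submanifold of a complex manifold $Y$ and that its normal bundle has a nowhere vanishing holomorphic section. By the tubular neighbourhood theorem \cite{Si}, the inclusion of $X$ extends to an embedding into $Y$ of a neighbourhood of $X\times\{0\}$ in $X\times \C$. So Theorem \ref{main} holds with $Y$ in place of $X\times\C$. This applies to every closed smooth hypersurface $X\subset\C^{n+1}$ and to every open Riemann surface $X$ embedded in a complex surface. In the second case, every compact domain in $X$ with real analytic boundary is an analytic polyhedron in a neighbourhood of itself, defined by an Ahlfors function. It is therefore a uniform limit of complete embedded curves bounded by Jordan curves, with the same complex structure.

\section{Proof of Theorem \ref{main}}

We write $\D_r=\{\zeta\in\C\colon|\zeta|<r\}$ and $\D=\D_1$. The coordinates on $\C^2$ are $(x,y)$, and $Z=\{y=0\}$. Paths are continuous. Let $F$ be a continuous map from a compact metric space $A$ to a Riemannian manifold, and let $K,E\subset A$ be compact. We denote by $d_F(K,E)$ the infimum of the lengths of $F\circ\gamma$ over all paths $\gamma$ in $A$ from $K$ to $E$. For maps defined near $\cD$, the set $A$ is always $\cD$.

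\begin{lemma}\label{stable}
Assume that $F$ is injective and $d_F(K,E)>R$. Then there is $\epsilon>0$ such that every path in the $\epsilon$-neighbourhood of $F(A)$ which starts within $\epsilon$ of $F(K)$ and ends within $\epsilon$ of $F(E)$ has length greater than $R$. Consequently, $d_G(K,E)>R$ for every continuous map $G$ uniformly close to $F$.
\end{lemma}

\begin{proof}
Otherwise there are such paths of length at most $R$ for $\epsilon=1/k$ and all $k$. Parametrize them on $[0,1]$ with constant speed. A subsequence converges to a path $c$ in $F(A)$ from $F(K)$ to $F(E)$ of length at most $R$. Then $F^{-1}\circ c$ contradicts the assumption. For the last statement, apply the first one with a number between $R$ and $d_F(K,E)$.
\end{proof}

We shall use Kallin's lemma in the following form: two polynomially convex compact sets which are strictly separated by a real hyperplane have polynomially convex union \cite{St}. We also need the Anders\'en--Lempert theorem in the version of Forstneri\v c and Rosay \cite[Theorem 2.1]{FR}. Let $\Psi_t$, $t\in[0,1]$, be a smooth isotopy of injective holomorphic maps from a neighbourhood of a compact set $K\subset\C^2$ into $\C^2$. Assume that $\Psi_0=\id$ and that every $\Psi_t(K)$ is polynomially convex. Then $\Psi_1$ is a uniform limit of automorphisms of $\C^2$ on a neighbourhood of $K$.

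\begin{lemma}\label{move}
Let $A\subset\C^2$ and $M\subset Z$ be compact. Assume that $A$ is polynomially convex and that $E=(A\cap Z)\cup M$ has connected complement in $Z$. Suppose that $A\cup M$ is the disjoint union of compact sets $K_0,L_1,\ldots,L_k$, where each $L_i$ is convex and not contained in $Z$. Then there are automorphisms $\Psi$ of $\C^2$, arbitrarily close to the identity on a fixed neighbourhood of $K_0$, with $\Psi(L_i)\cap Z=\emptyset$ for all $i$.
\end{lemma}

\begin{proof}
We first recall why $K=A\cup M$ is polynomially convex. A point outside $A\cup Z$ is separated from $K$ by a polynomial $y\,g^N$, where $g$ separates it from $A$. Hence $\widehat K\setminus K\subset Z$, and the boundary of $\widehat K\setminus K$ relative to $\widehat K$ lies in $K\cap Z=E$. Rossi's local maximum principle \cite{St} gives $\widehat K\setminus K\subset\widehat E=E$, so $\widehat K=K$.

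Let $\Psi_t$ be the identity near $K_0$. Near $L_i$, let it be a family of homotheties which shrink $L_i$ towards a point of $L_i\setminus Z$ until it misses $Z$. Since $\Psi_t(L_i)$ is a convex subset of $L_i$, the Oka--Weil theorem shows that $\Psi_t(K)$ is polynomially convex. Now approximate $\Psi_1$ by automorphisms.
\end{proof}

The next lemma adapts the labyrinth of \cite{AGL} from the ball to arbitrary convex sets.

\begin{lemma}\label{lab}
Let $W,W'\subset\C^2$ be nonempty compact convex sets, with $W$ in the interior of $W'$, and let $R,\sigma>0$. There are finitely many pairwise disjoint compact convex sets in $W'\setminus W$, of real dimension three and diameter less than $\sigma$, with the following properties. Their union is polynomially convex, and every path from $W$ to $bW'$ which avoids them has length greater than $R$.
\end{lemma}

\begin{proof}
Choose a smooth function $\rho$ on $\C^2=\R^4$ with positive definite Hessian such that $\rho<0$ on $W$ and $\{\rho\le1\}$ lies in the interior of $W'$. Put $l_p(w)=\nabla\rho(p)\cdot(w-p)$. There are $0<a<b$ with
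\[
a|w-p|^2\le\rho(w)-\rho(p)-l_p(w)\le b|w-p|^2\qquad(w,p\in W').
\]
Let $r>0$ be small, $\tau=br^2$ and $\lambda=\sqrt{b/a}$. For $0\le\rho(p)\le1-\tau$ define
\[
L(p)=\{w\colon l_p(w)=0,\ \rho(w)\le\rho(p)+\tau\}.
\]
The two inequalities give the following.
\begin{enumerate}[\rm(i)]
\item If $\rho(w)\le\rho(p)+\tau$ and $l_p(w)\ge0$, then $|w-p|\le\lambda r$. This applies to every $w\in L(p)$.
\item A path in the ball $\{|w-p|\le r\}$ from $\{\rho\le\rho(p)\}$ to $\{\rho>\rho(p)+\tau\}$ meets $L(p)$. Indeed, $l_p$ vanishes somewhere on the path, and $\rho\le\rho(p)+\tau$ at that point.
\end{enumerate}

There is an integer $s$, depending only on $\lambda$, such that every $(r/4)$-separated set in $\R^4$ splits into $s$ classes which are $3\lambda r$-separated. Let $t_k=2s\tau k$. For each $k\ge0$ with $t_{k+1}\le1$, choose a maximal $(r/4)$-separated subset of $\{\rho=t_k\}$ and split it in this way into classes numbered $0,\ldots,s-1$. Move the points of class $i$ along the gradient lines of $\rho$ to the level $t_k+2i\tau$. They move by $O(r^2)$, hence by less than $r/4$. Our sets are the $L(p)$ for the points $p$ so obtained.

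Let $p'\ne p$ be two of these points with $\rho(p')\le\rho(p)$. Then $l_p<0$ on $L(p')$. If the levels differ, this holds because $\rho<\rho(p)$ on $L(p')$. If they agree, it follows from (i), since $|p-p'|>2\lambda r$. So the sets are disjoint. Adding them in the order of their levels, we see from Kallin's lemma that their union is polynomially convex.

A path from $\{\rho=t_k\}$ to $\{\rho=t_{k+1}\}$ starts within $r/2$ of a chosen point $p$ with $t_k\le\rho(p)<t_{k+1}-\tau$. If it avoids $L(p)$, its length is at least $r/2$ by (ii). A path from $W$ to $bW'$ avoiding all the sets therefore has length at least $\frac r2\lfloor(2sbr^2)^{-1}\rfloor$. As $r\to0$ this tends to infinity, and the diameters tend to zero by (i).
\end{proof}

We now construct the basic disc. What matters is that the bound on $h$, including its imaginary part, does not depend on $R$.

\begin{lemma}\label{model}
For every $R>0$ there is a holomorphic embedding of a neighbourhood of $\cD$ into $\C^2$ of the form $\psi(u)=(ue^{h(u)},\psi_2(u))$ such that $|h|\le14$ and $|\psi_2|\le50$ on $\cD$, and $d_\psi(0,b\D)>R$.
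\end{lemma}

\begin{proof}
{\em Step 1: a shear.} On $\D^2$ consider the injective map
\[
T(x,y)=(x,y+g(x)),\qquad g(x)=10\exp\big(i\log(1-x^4)\big).
\]
We have $2<|g|<49$, and $\log|1-x^4|$ is an argument of $g(x)$. Hence $1<|y+g(x)|<50$, and $y+g(x)$ has a continuous argument within $\pi/6$ of $\log|1-x^4|$.

Call a path in $\D^2$ {\em short} if it starts on $\{x=0\}$ and its image under $T$ has length at most $R+1$. The change of argument along a short path is at most $R+1$, so on it
\begin{equation}\label{short}
|1-x^4|\ge\sigma:=e^{-R-3}.
\end{equation}
Since $g'$ is bounded on the set \eqref{short}, there is a number $R_1$ which bounds the Euclidean lengths of all short paths.

{\em Step 2: walls and labyrinths.} For $j=0,\ldots,3$ let $\ell_j(x)=\Re(e^{-i\pi(2j+1)/4}x)$. The four caps $\{x\in\cD\colon\ell_j(x)>1/\sqrt2\}$ are disjoint, and they cover $b\D$ except for the fourth roots of unity. So there are $1/\sqrt2<c<r_0<1$ such that
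\begin{equation}\label{caps}
r_0\le|x|\le1,\quad |1-x^4|\ge\sigma\quad\Longrightarrow\quad \ell_j(x)\ge c\ \text{ for some }j.
\end{equation}
Choose $1/\sqrt2<c_0<c_1<c$ and $r_0<r_1<r_2<r_3<1$, and set
\begin{align*}
Q&=\{x\in\cD\colon\ell_j(x)\le c_0\text{ for all }j\},& W_j&=\{|x|\le r_2,\ \ell_j(x)\ge c,\ |y|\le\tfrac12\},\\
M&=\cD_{r_1}\times\{0\},& W_j'&=\{|x|\le r_3,\ \ell_j(x)\ge c_1,\ |y|\le\tfrac34\}.
\end{align*}
Apply Lemma \ref{lab} to each pair $W_j,W_j'$, with the length $R_1$ and with diameters less than $r_2-r_1$. Call the resulting convex sets {\em pieces}. By Kallin's lemma, the union $A$ of $Q\times\cD$ and all the pieces is polynomially convex.

The set $(A\cap Z)\cup M$ is obtained from the starshaped set $Q\cup\cD_{r_1}$ by adding pairwise disjoint compact convex sets which miss $Q$. Each of them meets $Q\cup\cD_{r_1}$ in a convex or empty set. By Janiszewski's theorem the complement is connected.

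Let $K_0$ be the union of $Q\times\cD$, the disc $M$, and those pieces which meet $M$. Lemma \ref{move} gives an automorphism $\Psi$, close to the identity near $K_0$, such that the curve $\Sigma=\Psi^{-1}(Z)$ misses all the other pieces. Put $\Phi(\zeta)=\Psi^{-1}(\zeta,0)$ and fix a positive $\epsilon<\min\{r_1-r_0,r_2-r_1,\frac12\}$. If $\Psi$ is close enough to the identity near $K_0$, then
\begin{equation}\label{flat}
|\Phi(\zeta)-(\zeta,0)|<\epsilon\quad\text{whenever }|\zeta|\le r_1\text{ or }\Phi(\zeta)\in K_0 .
\end{equation}
Moreover, by Rouch\'e's theorem, $\Sigma\cap\{|y|<1\}$ is the graph of a holomorphic function $y=k(x)$ over a neighbourhood of $Q$.

Let $\Omega$ be the component of $\Sigma\cap\D^2$ which contains the graph over $Q\cap\D$, and let $o=(0,k(0))$. The planar domain $\Phi^{-1}(\Omega)$ is bounded, and it is simply connected by the maximum principle. Thus $\Omega$ is biholomorphic to $\D$.

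{\em Step 3: short paths in $\Omega$ stay in a compact set.} Let
\[
C=\Phi(\cD_{r_1})\cup W_0'\cup\cdots\cup W_3'.
\]
This is a compact subset of $\D^2$, so $C\cap\Omega$ is compact. Suppose that a short path $\gamma\colon[0,1]\to\Omega$ starts at $o$ and ends outside $C$. Let $t_0$ be the last time at which $\gamma$ lies in $\Phi(\cD_{r_1})\cup K_0$, and write $\gamma(t_0)=(x,y)=\Phi(\zeta)$.

Since $\Phi(\D_{r_1})$ is open in $\Sigma$ and does not contain $\gamma(1)$, we have $|\zeta|\ge r_1$. By \eqref{flat}, $|x|>r_0$ and $|y|<\frac12$. By \eqref{short} and \eqref{caps}, $\ell_j(x)\ge c$ for some $j$, so $x\notin Q$. Hence $\gamma(t_0)$ lies in $\Phi(\cD_{r_1})$, in $M$, or in a piece which meets $M$. In each case $|x|<r_2$, and therefore $\gamma(t_0)\in W_j$.

After time $t_0$ the path meets no piece. It avoids those in $K_0$ by the choice of $t_0$, and the others because it lies in $\Sigma$. Since it leaves $W_j'$, its length exceeds $R_1$, which is a contradiction.

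{\em Step 4: the Riemann map.} Let $\chi\colon\D\to\Omega$ be biholomorphic with $\chi(0)=o$, and let $\chi_1$ be its first component. We normalize $\chi_1'(0)>0$. The function $\chi_1$ takes every value in $Q\cap\D$ exactly once, counting multiplicity. Let $\kappa\colon Q\cap\D\to\D$ be its inverse.

Since $Q\supset\cD_{0.7}$, we have $|\chi_1|>0.7$ outside a compact set. Hence $\chi_1(u)=ue^{h_0(u)}$ with $h_0(0)$ real, and $\log0.7\le\Re h_0\le0$ by the maximum principle.

Near the point $1$ the set $Q\cap\D$ coincides with $\D$. There $|\kappa(x)|\to1$ as $|x|\to1$, because $(x,k(x))$ leaves every compact subset of $\Omega$. By reflection $\kappa$ extends holomorphically across $b\D$ near $1$. By the Hopf lemma, $|\kappa(x)|$ is strictly increasing for real $x$ near $1$.

So for all $r<1$ close to $1$, the circle $|u|=r$ meets the arc $\kappa([0,1))$ exactly once. This is the only point of the circle at which $\chi_1$ is positive. On the rest of the circle, each of $\arg\chi_1(u)$ and $\arg u$ has a continuous branch with values in an interval of length $2\pi$. Thus the oscillation of $\Im h_0$ on the circle is at most $4\pi$. Its mean value is zero, so $|\Im h_0|\le4\pi$ on $\cD_r$.

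Take $r$ so close to $1$ that also $\chi^{-1}(C\cap\Omega)\subset\D_r$, and put $\psi(u)=T(\chi(ru))$. Then $h(u)=h_0(ru)+\log r$ and $\psi_2$ satisfy the stated bounds. Step 3 gives $d_\psi(0,b\D)\ge R+1$.
\end{proof}

Taking a root converts the uniform bound on $h$ into uniform approximation.

\begin{lemma}\label{disc}
For $0<\delta<1$ and $R>0$ there is a holomorphic embedding $\varphi$ of a neighbourhood of $\cD$ into $\C^2$ such that $|\varphi(\zeta)-(\zeta,0)|<\delta$ on $\cD$ and $d_\varphi(\cD_{1-\delta},b\D)>R$.
\end{lemma}

\begin{proof}
Fix an integer $m$ with $e^{14/m}-1+50/m<\delta$ and $(1-\delta)^m\le\frac12$. Let $\psi$ be given by Lemma \ref{model} for a large number $R'$, and define
\[
\varphi(\zeta)=\Big(\zeta e^{h(\zeta^m)/m},\ \frac1m\psi_2(\zeta^m)\Big).
\]
The uniform estimate holds by the choice of $m$. For $H(x,y)=(x^m,my)$ we have $H(\varphi(\zeta))=\psi(\zeta^m)$. If $\varphi(\zeta)=\varphi(\zeta')$, then $\zeta^m=\zeta'^m$, and the first component of $\varphi$ gives $\zeta=\zeta'$. The same identity shows that $\varphi$ is an immersion for $\zeta\ne0$, and $\varphi_1'(0)\neq0$.

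The differential of $H$ has norm at most $me^{14}$ on $\varphi(\cD)$. By the Cauchy estimates, $\psi$ maps the radii of $\cD_{1/2}$ to paths whose lengths are bounded by an absolute constant $C_0$. Hence
\[
d_\varphi(\cD_{1-\delta},b\D)\ge\frac{R'-C_0}{me^{14}},
\]
which exceeds $R$ when $R'$ is large.
\end{proof}

To lift this disc through a function with critical points, its first component must agree with the identity to a given order at the critical values. These may lie on the unit circle.

\begin{lemma}\label{jets}
Let $q$ be a nonzero polynomial, $0<\delta<1$ and $R>0$. There is an injective holomorphic map from a neighbourhood of $\cD\times\{0\}$ in $\C^2$ to $\C^2$ of the form
\[
\widehat\varphi(\zeta,t)=\big(\zeta+q(\zeta)\alpha(\zeta,t),\ \beta(\zeta,t)\big),
\]
where $\alpha$ and $\beta$ are holomorphic and $|\alpha|,|\beta|<\delta$ on $\cD\times\{0\}$, such that $\varphi=\widehat\varphi(\cdot,0)$ satisfies $d_\varphi(\cD_{1-\delta},b\D)>R$.
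\end{lemma}

\begin{proof}
Put $K=\cD_{1-\delta}$, and let $a_1,\ldots,a_\nu$ be the zeros of $q$ on $b\D$. For small $\eta>0$ let $J$ be the set of points of $b\D$ at distance at most $\eta$ from some $a_j$. Let $I$ be the closure of $b\D\setminus J$. Define
\[
g(x)=\frac\delta2e^{-\nu\pi/2}\exp\Big(i\sum_{j=1}^\nu\log(1+\eta-\bar a_jx)\Big),\qquad S(x,y)=(x,y+g(x)).
\]
On $\cD$ we have $\frac\delta2e^{-\nu\pi}\le|g|\le\frac\delta2$. The argument $\sum_j\log|1+\eta-\bar a_jx|$ of $g$ is at least $\nu\log\delta$ on $K$ and at most $\log(2\eta)+\nu\log3$ on $J$. We can therefore fix $\eta$ so small that
\begin{equation}\label{J}
d_{S(\cdot,0)}(K,J)>R.
\end{equation}
If $\nu=0$, then $J$ is empty and we take $S=\id$.

Let $D$ be the union of $\D$ and the discs of radius $\eta/2$ centred at the $a_j$. For small $\eta$ this is a Jordan domain with $r\overline D\subset D$ for $0<r<1$. It contains all zeros of $q$ in $\cD$, and $I\subset bD$. Let $\kappa\colon\overline D\to\cD$ be a Riemann map, extended to a homeomorphism. Take a map $\phi$ from Lemma \ref{disc} with parameters $\epsilon$ and $R'$, and put
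\[
\widetilde\phi(\zeta)=\Big(\kappa^{-1}\Big(\frac{\phi_1(\kappa(\zeta))}{1+2\epsilon}\Big),\ \phi_2(\kappa(\zeta))\Big),\qquad\zeta\in\overline D.
\]
This map is continuous and injective on $\overline D$, and it is a holomorphic embedding on $D$. As $\epsilon\to0$ it converges uniformly to $(\zeta,0)$, regardless of $R'$. Its first component stays in a compact subset of $D$ which depends only on $\epsilon$, and $\kappa'$ is bounded there. For fixed small $\epsilon$ we thus have $d_{\widetilde\phi}(K,I)\to\infty$ as $R'\to\infty$.

Replace $\widetilde\phi(\zeta)$ by $\widetilde\phi(r\zeta)$ with $r<1$ close to $1$, and use Lemma \ref{stable}. We obtain holomorphic embeddings $\phi^k$ of neighbourhoods of $\overline D$ with
\begin{equation}\label{seq}
\phi^k(\zeta)\to(\zeta,0)\ \text{ uniformly on }\overline D,\qquad d_{\phi^k}(K,I)\to\infty .
\end{equation}

Near each zero $a\in\cD$ of $q$, the function $\phi^k_1$ has a local inverse for large $k$, and these inverses converge to the identity. Interpolating their jets at the points $\phi_1^k(a)$ gives polynomials $\lambda_k\to\id$ of bounded degree such that $\lambda_k\circ\phi_1^k-\id$ is divisible by $q$ near $\cD$. For large $k$, $\lambda_k$ is injective on $\D_2$ with derivative close to $1$. So we may replace $\phi_1^k$ by $\lambda_k\circ\phi_1^k$, keeping \eqref{seq} and embeddedness. Then $(\phi_1^k-\id)/q\to0$ uniformly on $\cD$, by the maximum principle on small discs around the zeros of $q$.

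Let $\varphi=S\circ\phi^k$ with $k$ large. Then $|(\varphi_1-\id)/q|<\delta$ and $|\varphi_2|<\delta$ on $\cD$. We have $d_\varphi(K,J)>R$ by \eqref{J} and Lemma \ref{stable}. We have $d_\varphi(K,I)>R$ by \eqref{seq}, since $S$ is a fixed biholomorphism near $\cD\times\{0\}$.

Finally, $\varphi_1'\ne0$ at the zeros of $q$ in $\cD$, so $\varphi_1'$ and $q\varphi_2'$ have no common zero in $\cD$. Choose holomorphic functions $\mu_1,\mu_2$ near $\cD$ with $\varphi_1'\mu_2-q\varphi_2'\mu_1=1$. The map
\[
\widehat\varphi(\zeta,t)=\varphi(\zeta)+t\big(q(\zeta)\mu_1(\zeta),\mu_2(\zeta)\big)
\]
is injective on $\cD\times\{0\}$ and has Jacobian $1$ there. Hence it is injective on a neighbourhood of this set.
\end{proof}

Let $X$, $\Pi$ and $P$ be as in Theorem \ref{main}, and fix a complete Riemannian metric on $X\times\C$. Let $\Fcal$ be the set of injective holomorphic maps from neighbourhoods of $\Pi\times\{0\}$ in $X\times\C$ to $X\times\C$. Such maps are biholomorphic onto their images. We identify $\Pi$ with $\Pi\times\{0\}$, and $d_F$ now refers to paths in $\Pi$.

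\begin{lemma}\label{lift}
Let $F\in\Fcal$, let $K\subset P$ be compact, and let $\epsilon,R>0$. There is $F'\in\Fcal$ such that $\dist(F',F)<\epsilon$ on $\Pi$ and $d_{F'}(K,\Pi\setminus P)>R$.
\end{lemma}

\begin{proof}
The set $\Pi\setminus P$ is the union of the faces $E_i=\Pi\cap\{|f_i|=1\}$. By Lemma \ref{stable}, an inequality $d_F(K,E_i)>R$ survives every sufficiently small uniform perturbation. So we may treat the faces one after another, and it suffices to consider one function $f=f_i$ and its face $E=E_i$.

The function $f$ is constant on each connected component of its critical set, and only finitely many of these components meet $\Pi$. By the Nullstellensatz there is a nonzero polynomial $q$ such that, near $\Pi$, the function $q\circ f$ is a section of the ideal sheaf generated by the partial derivatives of $f$. The compact set $\Pi$ has a basis of Stein neighbourhoods. Cartan's Theorem B therefore gives a holomorphic vector field $v$ near $\Pi$ with
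\[
df(v)=q\circ f .
\]
Let $\theta_\tau$ and $\vartheta_\tau$ be the local flows of $v$ and of $q(\zeta)\,\partial/\partial\zeta$, for small $\tau\in\C$. Then $f\circ\theta_\tau=\vartheta_\tau\circ f$.

Since $\partial_\tau\vartheta_\tau(\zeta)=q(\zeta)\,\partial_\zeta\vartheta_\tau(\zeta)$, we can write
\[
\vartheta_\tau(\zeta)=\zeta+q(\zeta)b(\zeta,\tau),\qquad b(\zeta,0)=0,\quad\partial_\tau b(\zeta,0)=1 .
\]
By the implicit function theorem there is a holomorphic function $\tau(\zeta,\alpha)$, defined for $\zeta\in\D_2$ and small $\alpha$, with $|\tau(\zeta,\alpha)|\le2|\alpha|$ and
\[
\vartheta_{\tau(\zeta,\alpha)}(\zeta)=\zeta+q(\zeta)\alpha .
\]

Fix a compact neighbourhood $N$ of $\Pi\times\{0\}$ in the domain of $F$, and put $\widehat f(z,t)=(f(z),t)$. There is $C>0$ such that every path $c$ in $N$ satisfies
\begin{equation}\label{lip}
\length(\widehat f\circ c)\le C\,\length(F\circ c).
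\end{equation}
Let $\delta>0$ be small, with $f(K)\subset\cD_{1-\delta}$. Take $\widehat\varphi$, $\alpha$ and $\beta$ from Lemma \ref{jets}, applied to $q$, $\delta$ and $CR$. Define
\[
\Theta(z,t)=\big(\theta_{\tau(\zeta,\alpha(\zeta,t))}(z),\ \beta(\zeta,t)\big),\qquad\text{where }\zeta=f(z).
\]
For small $\delta$ this map is holomorphic on a neighbourhood of $\Pi\times\{0\}$. It moves the points of $\Pi\times\{0\}$ by $O(\delta)$, so it maps them into the interior of $N$. By construction,
\begin{equation}\label{comm}
\widehat f\circ\Theta=\widehat\varphi\circ\widehat f .
\end{equation}

Suppose that $\Theta(z,t)=\Theta(z',t')$ for two points near $\Pi\times\{0\}$. By \eqref{comm} and the injectivity of $\widehat\varphi$, we have $f(z)=f(z')$ and $t=t'$. Both points therefore flow for the same time $\tau$, and $\theta_\tau(z)=\theta_\tau(z')$ gives $z=z'$. Thus $F'=F\circ\Theta$ belongs to $\Fcal$, and it is $\epsilon$-close to $F$ on $\Pi$ if $\delta$ is small.

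If $\gamma$ is a path in $\Pi$ from $K$ to $E$, then $f\circ\gamma$ is a path in $\cD$ from $\cD_{1-\delta}$ to $b\D$. By \eqref{lip} and \eqref{comm},
\[
C\,\length(F'\circ\gamma)\ge\length(\varphi\circ f\circ\gamma)\ge d_\varphi(\cD_{1-\delta},b\D)>CR .
\]
Hence $d_{F'}(K,E)>R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\overline\Fcal$ be the closure of $\{F|_\Pi\colon F\in\Fcal\}$ in the space of continuous maps $\Pi\to X\times\C$. This is a complete metric space. It contains the inclusion, and its elements are holomorphic on $P$. Let $K_1\subset K_2\subset\cdots$ be compact sets which exhaust $P$. For $G\in\overline\Fcal$ consider the following conditions:
\begin{enumerate}[\rm(a)]
\item every path in $\Pi$ from $K_k$ to $\Pi\setminus P$ is mapped by $G$ to a path of length greater than $k$;
\item $G(z)\ne G(z')$ whenever $\dist(z,z')\ge1/k$;
\item $G$ is an immersion at every point of $K_k$.
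\end{enumerate}
Conditions (b) and (c) are open, and they hold for every element of $\Fcal$. By Lemmas \ref{lift} and \ref{stable}, the set of maps satisfying (a)--(c) contains a dense open subset of $\overline\Fcal$. By Baire's theorem, the maps which satisfy (a)--(c) for all $k$ are dense in $\overline\Fcal$.

Let $G$ be such a map. It is injective on the compact set $\Pi$ and is an immersion on $P$, so $G|_P$ is an embedding. Suppose that $\gamma\colon[0,1)\to P$ is a divergent path and that $G\circ\gamma$ has finite length. Then $G\circ\gamma$ has a limit at $1$. Since $G$ is a homeomorphism of $\Pi$ onto its image, $\gamma$ extends to a path in $\Pi$ which ends in $\Pi\setminus P$. This contradicts (a) for large $k$. Hence $G|_P$ is complete.
\end{proof}

\section{Proof of Theorem \ref{convex}}

We use the Banach--Mazur game in the space of convex bodies. Two players alternately choose nonempty open sets $V_1\supset U_1\supset V_2\supset U_2\supset\cdots$. A set is residual if the second player has a strategy which forces $\bigcap_kU_k$ to lie in it \cite[Theorem 8.33]{Ke}. We describe such a strategy.

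Along with $U_k$, the second player chooses a number $\epsilon_k>0$, a set $N_k\subset\C^n$ whose interior contains every body in $U_k$, and an injective holomorphic map $F_k$ from a neighbourhood of $N_k\times\{0\}$ in $\C^{n+1}$ to $\C^{n+1}$. We start with $\epsilon_0=1$, $N_0=\C^n$ and $F_0=\id$.

Given $V_k$, choose a convex polytope $\Pi_k\in V_k$. It lies in the interior of $N_{k-1}$. Put
\[
K_k=\{z\in\Pi_k\colon\dist(z,b\Pi_k)\ge1/k\}.
\]
Lemma \ref{lift}, applied to $\Pi_k$ and $F_{k-1}$, gives $F_k$ with $d_{F_k}(K_k,b\Pi_k)>k$ and
\begin{equation}\label{cauchy}
|F_k-F_{k-1}|<\epsilon_{k-1}/2
\end{equation}
on $\Pi_k\times\{0\}$. Choose a compact neighbourhood $N_k\subset N_{k-1}$ of $\Pi_k$ such that $F_k$ is defined and \eqref{cauchy} holds on $N_k\times\{0\}$.

Now choose $\epsilon_k<\epsilon_{k-1}/2$ and an open neighbourhood $U_k\subset V_k$ of $\Pi_k$, of diameter less than $1/k$, so small that every $B\in U_k$ has the following properties.
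\begin{enumerate}[\rm(i)]
\item The body $B$ lies in the interior of $N_k$ and contains a fixed neighbourhood of $K_k$.
\item Let $G\colon B\to\C^{n+1}$ be continuous, holomorphic in the interior, and within $\epsilon_k$ of $F_k(\cdot,0)$. Then $G$ satisfies conditions (a)--(c) above, with $B$ and its interior in place of $\Pi$ and $P$.
\end{enumerate}
Condition (a) can be arranged by Lemma \ref{stable}, since $B$ and $bB$ lie in small neighbourhoods of $\Pi_k$ and $b\Pi_k$. Condition (b) follows from the injectivity of $F_k$ on $N_k\times\{0\}$, and (c) from the Cauchy estimates.

Let $B\in\bigcap_kU_k$. By \eqref{cauchy}, the maps $F_k(\cdot,0)$ converge uniformly on $B$ to a map $G$ which is within $\epsilon_k$ of $F_k(\cdot,0)$ for every $k$. So $G$ satisfies (a)--(c) for all $k$. Since $\Pi_k\to B$, every compact subset of the interior of $B$ lies in $K_k$ for all large $k$. The last paragraph of the proof of Theorem \ref{main} now shows that $G$ is injective on $B$ and is a complete holomorphic embedding of its interior. \qed

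\end{document}
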